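# A short proof of the Krylov–Suzuki character formulas on the subregular cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov and Suzuki computed the values at $q=1$ of the inverse Kazhdan–Lusztig polynomials on the subregular left cell in affine types $B_n$, $C_n$, $F_4$, $G_2$, and deduced character formulas for affine Lie algebras. Their proof uses equivariant coherent sheaves on the Springer resolution. We obtain the same values directly from the Kazhdan–Lusztig multiplication rule. In types $F_4$ and $G_2$, each value is a single rounded quadratic polynomial.

## 1. Introduction

Kashiwara and Tanisaki [KT] express irreducible characters of an affine Lie algebra, at integral weights above the critical level, through the values $\mathbf m_w^x$ of inverse Kazhdan–Lusztig polynomials at $q=1$. The problem is to evaluate these numbers. For $w$ in the subregular left cell $c^0$, the following is known.

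- Lusztig [L] described the cell and its $W$-graph.
- Bezrukavnikov, Kac and Krylov [BKK] computed $\mathbf m_w^x$ in types $A,D,E$, using the Springer resolution.
- Kim and Suzuki [KiS] gave an algebraic proof in types $D,E$, covering all subregular left cells.
- Krylov and Suzuki [KS, Theorem 1.3] treated types $B,C,F_4,G_2$.

The proof in [KS] is the only one I know in the non-simply-laced types. It classifies irreducible exotic sheaves over the subregular orbit, matches them with elements of the cell, and expands line bundles in equivariant $K$-theory, type by type. The authors note in [KS, §3] that the $W$-graph determines the answer in principle, but that they obtain general formulas only through geometry.

**What is new.** We prove their main theorem in all four types, for regular and singular weights, without this geometry. The multiplication rule gives a recurrence on a tree. Sums and differences of the unknowns split it into smaller recurrences whose solutions are immediate. In types $F_4$ and $G_2$, one piece describes the action of the affine Weyl group on the Cartan subalgebra. The other pieces take only the values $0$ and $1$, so integrality determines them and they never have to be computed.

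The proof occupies §§3–5. Besides textbook facts on Coxeter groups and affine root systems, it uses two elementary identities from [KL]. As in [KS], the theorem of [KT] then converts the values into characters. No result of [KS], [BKK] or [KiS] is used. Section 6 matches our formulas with those of [KS] and corrects two of their type $C$ formulas. We do not reprove their separate results on exotic sheaves.

**Sources of ideas.** Lemma 1 below is Lusztig's $W$-graph with the identity element adjoined, and we include its proof. The quadratic functions $\varphi_i$ are those of [BKK]. Our sums and differences are the combinatorial counterpart of multiplication by $1\pm\mathrm{sgn}$ in [KS, §7]. The functions $R_k$ are versions of the rank functions of affine permutations [BB, Chapter 8].

## 2. Statement

### Notation

Let $\mathfrak g$ be simple of rank $n$, with Weyl group $W$, coroot lattice $Q^\vee$ and highest root $\theta$. Let $\widehat{\mathfrak g}$ be the untwisted affine algebra, with simple roots $\alpha_0,\dots,\alpha_n$. Its Weyl group $\widehat W=Q^\vee\rtimes W$ has identity $e$, sign character $\varepsilon$, and simple reflections $s_0=t_{\theta^\vee}s_\theta,\ s_1,\dots,s_n$.

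Write $K=\alpha_0^\vee+\theta^\vee=\sum_{i=0}^n k_i\alpha_i^\vee$. We number the nodes as follows.

| Type | Coxeter graph | Short simple roots | $(k_0,\dots,k_n)$ |
|---|---|---|---|
| $B_n$, $n\ge3$ | path $1,\dots,n$, with $0$ joined to $2$; bond $\{n-1,n\}$ has order 4 | $\alpha_n$ | $(1,1,2,\dots,2,1)$ |
| $C_n$, $n\ge2$ | path $0,\dots,n$; both end bonds have order 4 | $\alpha_1,\dots,\alpha_{n-1}$ | $(1,\dots,1)$ |
| $F_4$ | path $0,\dots,4$; bond $\{2,3\}$ has order 4 | $\alpha_3,\alpha_4$ | $(1,2,3,2,1)$ |
| $G_2$ | path $0,1,2$; bond $\{1,2\}$ has order 6 | $\alpha_2$ | $(1,2,1)$ |

The Kazhdan–Lusztig basis of $\mathbb Z[\widehat W]$ is $\mathbf C_v=\sum_{y\le v}\varepsilon(yv)P_{y,v}(1)\,y$. Define integers $m_v(x)$ by
$$x=\sum_v m_v(x)\,\mathbf C_v .$$
Thus $m_v(x)$ is the inverse Kazhdan–Lusztig polynomial at $q=1$, written $\mathbf m_v^x$ in [KS].

### The tree

The cell $c^0$ is the set of elements that have exactly one reduced word, this word ending in $s_0$. We take this description, due to Lusztig, as the definition. Make $c^0\cup\{e\}$ into a tree rooted at $e$: the parent of a word is obtained by deleting its first letter.

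By Tits' word theorem [BB, Theorem 3.3.1], a word is the unique reduced word of its product exactly when it has no factor $ss$ and admits no braid move. Read from right to left, the words in $c^0$ are therefore the walks on the Coxeter graph that start at $0$ and never cross a bond of order $r$ more than $r-2$ times in a row. Listing these walks gives the following trees.

| Type | A path starting at the root | Remaining edges |
|---|---|---|
| $B_n$ | $e,\ v_0,\ v_2,\dots,v_{n-1},\ z_n,\ \bar v_{n-1},\dots,\bar v_2,\ \bar v_0$ | $\{v_2,v_1\},\ \{\bar v_2,\bar v_1\}$ |
| $C_n$ | $e,\ v_0,\ z_1,\ z_2,\ z_3,\dots$ | $\{z_1,\bar v_0\}$ |
| $F_4$ | $e,\ v_0,\ v_1,\ v_2,\ z_3,\ \bar v_2,\ \bar v_1,\ \bar v_0$ | $\{z_3,z_4\}$ |
| $G_2$ | $e,\ v_0,\ v_1,\ v_2,\ z_1,\ \bar v_2,\ \bar v_1,\ \bar v_0$ | $\{z_1,z_0\}$ |

A vertex with subscript $i$ has first letter $s_i$. In type $C_n$, the first letter of $z_k$ is $s_{[k]}$, where $[k]\in\{0,\dots,n\}$ and $k\equiv\pm[k]\pmod{2n}$. For example, in type $G_2$ we have $z_0=s_0s_1s_2s_1s_0$.

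### The functions in the answer

Let $N$ be the $W$-invariant quadratic form on $Q^\vee$ with $N(\theta^\vee)=1$. For $\gamma=\sum_{i=1}^n a_i\alpha_i^\vee$, put $a_0=0$ and
$$\varphi_i(\gamma)=k_iN(\gamma)-a_i\qquad(0\le i\le n).$$

In the classical types we also use coordinates $\gamma=\sum_j\gamma_j\epsilon_j$, where $\alpha_i^\vee=\epsilon_i-\epsilon_{i+1}$ for $1\le i<n$.

In type $B_n$ we have $\alpha_n^\vee=2\epsilon_n$ and $\theta^\vee=\epsilon_1+\epsilon_2$. Let $p_j\in\{0,1\}$ be the parity of $\gamma_j$, and put
$$\psi_i=\sum_{i<j\le n}p_j\quad(2\le i\le n),\qquad \psi_0=\frac{\psi_2+p_2+p_1}2,\qquad \psi_1=\frac{\psi_2+p_2-p_1}2 .$$

In type $C_n$ we have $\alpha_n^\vee=\epsilon_n$ and $\theta^\vee=\epsilon_1$. Extend $(\gamma_j)$ to all $j\in\mathbb Z$ by the rules
$$\gamma_{1-j}=1-\gamma_j,\qquad \gamma_{2n+1-j}=-\gamma_j .$$
Then $\gamma_{j+2n}=\gamma_j-1$. Writing $a_+=\max(a,0)$, put
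$$R_k=\#\{j>k:\gamma_j>0\}=\sum_{j=k+1}^{k+2n}(\gamma_j)_+ .$$
In particular $R_0=|\gamma_1|+\dots+|\gamma_n|$.

### The theorem

Let $\widehat R$ be the Weyl–Kac denominator, so that $\widehat R\operatorname{ch}M(\lambda)=e^{\lambda+\widehat\rho}$ for a Verma module. Write $x\circ\lambda=x(\lambda+\widehat\rho)-\widehat\rho$, and let $\widehat W_\lambda$ be the stabilizer of $\lambda$ for this action.

**Theorem.**

**(1)** *For $w\in c^0$, $\gamma\in Q^\vee$ and $u\in W$, the number $m_w(t_\gamma u)$ does not depend on $u$. Denote it by $m_w(\gamma)$. It is given by the following table.*

| Type | $m_{v_i}$ | $m_{\bar v_i}$ | Other vertices |
|---|---|---|---|
| $B_n$, $0\le i<n$ | $(\varphi_i+\psi_i)/2$ | $(\varphi_i-\psi_i)/2$ | $m_{z_n}=\varphi_n$ |
| $C_n$, $i=0$ | $\lceil R_0/2\rceil$ | $\lfloor R_0/2\rfloor$ | $m_{z_k}=R_k$ for $k\ge1$ |
| $F_4$, $i=0,1,2$ | $\lceil\varphi_i/2\rceil$ | $\lfloor\varphi_i/2\rfloor$ | $m_{z_3}=\varphi_3,\ m_{z_4}=\varphi_4$ |
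| $G_2$, $i=0,1$ | $\lceil\varphi_i/6\rceil$ | $\lfloor(\varphi_i+2)/6\rfloor$ | $m_{z_i}=\lfloor\varphi_i/3\rfloor$ |
| $G_2$, $i=2$ | $\lceil\varphi_2/2\rceil$ | $\lfloor\varphi_2/2\rfloor$ | |

**(2)** *Let $\lambda+\widehat\rho$ be dominant integral, let $w\in c^0$ be the longest element of $\widehat W_\lambda w$, and put $\Lambda=w^{-1}\circ\lambda$. Then*
$$\widehat R\operatorname{ch}L(\Lambda)=\sum_{u\in W}\varepsilon(uw)\sum_{\gamma\in Q^\vee}m_w(\gamma)\,e^{ut_{-\gamma}w(\Lambda+\widehat\rho)}.$$

If $w$ has first letter $s_i$, the hypothesis of (2) says that $\widehat W_\lambda$ is $\{e\}$ or $\{e,s_i\}$. These are exactly the regular and singular cases of [KS, Theorem 1.3 and Lemma 1.4].

## 3. The recurrence

We use two facts from [KL, §2.3], valid in every Coxeter group. They concern the Kazhdan–Lusztig coefficients $\mu(y,v)=\mu(v,y)$, which vanish unless $y<v$ or $v<y$. Let $s$ be a simple reflection.

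**(K1)** If $sy<y$, then $s\mathbf C_y=-\mathbf C_y$. If $sy>y$, then $s\mathbf C_y=\mathbf C_y+\sum_{v:\,sv<v}\mu(v,y)\mathbf C_v$.

**(K2)** Suppose $y<v$, $sy>y$ and $sv<v$. Then $\mu(y,v)=1$ if $v=sy$, and $\mu(y,v)=0$ otherwise.

For functions $f,g\colon\widehat W\to\mathbb Q$, write $f\xrightarrow{i}g$ if, for all $x\in\widehat W$,
$$f(e)=0,\qquad f(s_jx)=f(x)\ \ (j\ne i),\qquad f(s_ix)+f(x)=g(x).$$
For fixed $i$, this relation is linear in the pair $(f,g)$.

**Lemma 1.** *We have $m_e=1$. If $v\in c^0$ has first letter $s_i$, then*
$$m_v\xrightarrow{i}\sum_{y\text{ adjacent to }v\text{ in the tree}}m_y .$$

*Proof.* Multiply $x=\sum_y m_y(x)\mathbf C_y$ on the left by $s$ and apply (K1). For every $v\in\widehat W$ this gives
$$m_v(sx)=m_v(x)\quad\text{if }sv>v,$$
$$m_v(sx)+m_v(x)=\sum_{y:\,sy>y}\mu(v,y)\,m_y(x)\quad\text{if }sv<v .$$
Also $m_v(e)=\delta_{v,e}$. In particular $m_e=1$.

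Now let $v\in c^0$ have first letter $s$. This is its only left descent. Suppose $sy>y$ and $\mu(v,y)\ne0$.

If $y<v$, then (K2) gives $y=sv$, the parent of $v$.

If $y>v$, let $t$ be any left descent of $y$. Then $t\ne s$, so $tv>v$, and (K2) gives $y=tv$. Thus $t=yv^{-1}$ is the only left descent of $y$. Every reduced word of $y$ is therefore $t$ followed by the reduced word of $v$, so $y$ is a child of $v$.

Conversely, the word of a neighbour $y$ of $v$ does not begin with $s$. Hence $sy>y$, and $\mu(v,y)=1$ by (K2). ∎

## 4. Solving such recurrences

**Uniqueness.** Consider a system with one relation $f_a\xrightarrow{i(a)}g_a$ for each unknown function $f_a$, where $g_a$ is a constant plus a finite linear combination of the unknowns. It has at most one solution. Indeed, the values at $e$ are prescribed, and the values at $x$ determine those at every $s_jx$.

**Tail sums.** Let $T_k=\sum_{j>k}b_j$ be the tail sums of a sequence that vanishes for large $j$. Exchanging $b_k$ and $b_{k+1}$ changes only $T_k$, and its new value $T_k'$ satisfies
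$$T_k'+T_k=T_{k-1}+T_{k+1}.\tag{T}$$

We regard a function of $\gamma\in Q^\vee$ as a function of $x=t_\gamma u\in\widehat W$. Left multiplication by $s_i$ then acts on $\gamma$ by the usual reflection if $i\ge1$, and by $\gamma\mapsto s_\theta\gamma+\theta^\vee$ if $i=0$.

**Lemma 2 (the Cartan system).** *The unique solution of*
$$f_i\xrightarrow{i}\delta_{i0}-\sum_{j\ne i}\langle\alpha_i,\alpha_j^\vee\rangle f_j\qquad(0\le i\le n)$$
*is $f_i=\varphi_i$.*

*Proof.* Let $d$ be the scaling element of the affine Cartan subalgebra, so $\langle\alpha_i,d\rangle=\delta_{i0}$. It is fixed by $W$, and $t_\gamma d=d+\gamma-N(\gamma)K$ by [Kac, §6.5]. Hence
$$xd=d-\sum_j\varphi_j(x)\alpha_j^\vee .$$
Now compare coefficients in $s_ixd=xd-\langle\alpha_i,xd\rangle\alpha_i^\vee$. ∎

For adjacent nodes, the coefficient $-\langle\alpha_i,\alpha_j^\vee\rangle$ is $1$ unless $\alpha_i$ is long and $\alpha_j$ is short. In that case it is $2$, or $3$ in type $G_2$.

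**Lemma 3 (the chain system).** *Suppose $f_i\xrightarrow{i}f_{i-1}+f_{i+1}$ for $0\le i\le r$, where $f_{-1}=1$ and $f_{r+1}=0$. Then each $f_i$ takes only the values $0$ and $1$.*

*Proof.* Put $b_j=f_{j-1}-f_j$ for $0\le j\le r+1$. Replacing $x$ by $s_ix$ exchanges $b_i$ and $b_{i+1}$ if $i\le r$, and changes nothing if $i>r$. At $x=e$ the sequence $(b_j)$ is $(1,0,\dots,0)$. So at every $x$ it is a permutation of this sequence, and $f_i=\sum_{j>i}b_j\in\{0,1\}$. ∎

## 5. Proof of the theorem

Put
$$m_i^\pm=m_{v_i}\pm m_{\bar v_i},\qquad \zeta_k=m_{z_k}.$$
All these functions are integer-valued. Their relations are obtained by adding and subtracting those of Lemma 1. The $\zeta_k$ cancel in the differences, because $v_i$ and $\bar v_i$ have the same neighbours among the $z_k$.

In types $F_4$ and $G_2$, the differences $m_0^-,m_1^-,m_2^-$ satisfy the chain system with $r=2$. In type $C_n$ we have $m_0^-\xrightarrow{0}1$, which is the chain system with $r=0$. So in these three types $m_i^-\in\{0,1\}$, and therefore
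$$m_{v_i}=\lceil m_i^+/2\rceil,\qquad m_{\bar v_i}=\lfloor m_i^+/2\rfloor.\tag{H}$$

### Type $F_4$

The remaining relations are
$$m_0^+\xrightarrow{0}1+m_1^+,\qquad m_1^+\xrightarrow{1}m_0^++m_2^+,\qquad m_2^+\xrightarrow{2}m_1^++2\zeta_3,$$
$$\zeta_3\xrightarrow{3}m_2^++\zeta_4,\qquad \zeta_4\xrightarrow{4}\zeta_3 .$$
This is the Cartan system. So $(m_0^+,m_1^+,m_2^+,\zeta_3,\zeta_4)=(\varphi_0,\dots,\varphi_4)$, and (H) finishes this case.

### Type $G_2$

The remaining relations are
$$m_0^+\xrightarrow{0}1+m_1^+,\qquad m_1^+\xrightarrow{1}m_0^++m_2^+,\qquad m_2^+\xrightarrow{2}m_1^++2\zeta_1,$$
$$\zeta_0\xrightarrow{0}\zeta_1,\qquad \zeta_1\xrightarrow{1}\zeta_0+m_2^+ .$$
For $i=0,1$ put $f_i=m_i^++2\zeta_i$ and $h_i=m_i^+-\zeta_i$. Put also $f_2=m_2^+$. Then
$$f_0\xrightarrow{0}1+f_1,\qquad f_1\xrightarrow{1}f_0+3f_2,\qquad f_2\xrightarrow{2}f_1,$$
$$h_0\xrightarrow{0}1+h_1,\qquad h_1\xrightarrow{1}h_0 .$$
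By Lemmas 2 and 3, $f_i=\varphi_i$ and $h_i\in\{0,1\}$. For $i=0,1$ we have $\varphi_i=3\zeta_i+h_i$, so
$$\zeta_i=\lfloor\varphi_i/3\rfloor,\qquad m_i^+=\zeta_i+h_i=\lceil\varphi_i/3\rceil=\lfloor(\varphi_i+2)/3\rfloor .$$
Together with $m_2^+=\varphi_2$ and (H), this finishes the case.

### Type $C_n$

The remaining relations are
$$m_0^+\xrightarrow{0}1+2\zeta_1,\qquad \zeta_1\xrightarrow{1}m_0^++\zeta_2,\qquad \zeta_k\xrightarrow{[k]}\zeta_{k-1}+\zeta_{k+1}\quad(k\ge2).$$

The reflection $s_0$ replaces $\gamma_1$ by $1-\gamma_1=\gamma_0$. The reflection $s_n$ replaces $\gamma_n$ by $-\gamma_n=\gamma_{n+1}$. Every other $s_i$ exchanges $\gamma_i$ and $\gamma_{i+1}$. On the extended sequence, each $s_i$ therefore exchanges $\gamma_k$ and $\gamma_{k+1}$ for all $k\equiv\pm i\pmod{2n}$, and these pairs are disjoint.

The $R_k$ are the tail sums of the indicator of $\gamma_j>0$. For $k\ge0$ they vanish at $\gamma=0$. So (T) gives
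$$R_k\xrightarrow{[k]}R_{k-1}+R_{k+1}\qquad(k\ge0).$$
Since $\gamma_0+\gamma_1=1$, exactly one of $\gamma_0,\gamma_1$ is positive, and so $R_{-1}=1+R_1$. Thus $(R_0,R_1,R_2,\dots)$ solves the same system as $(m_0^+,\zeta_1,\zeta_2,\dots)$. Uniqueness and (H) finish this case.

### Type $B_n$

Write $j\sim i$ for adjacency in the Coxeter graph. The sums satisfy
$$m_i^+\xrightarrow{i}\delta_{i0}+\sum_{j\sim i,\ j<n}m_j^++2\delta_{i,n-1}\zeta_n\quad(i<n),\qquad \zeta_n\xrightarrow{n}m_{n-1}^+ .$$
This is the Cartan system, so $m_i^+=\varphi_i$ and $\zeta_n=\varphi_n$.

With the convention $m_n^-=0$, the differences satisfy
$$m_0^-\xrightarrow{0}1+m_2^-,\qquad m_1^-\xrightarrow{1}m_2^-,\qquad m_2^-\xrightarrow{2}m_0^-+m_1^-+m_3^-,$$
$$m_i^-\xrightarrow{i}m_{i-1}^-+m_{i+1}^-\qquad(3\le i<n).$$
The $\psi_i$ vanish at $\gamma=0$. We check that they satisfy these relations, one generator at a time.

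- The reflection $s_0$ sends $(\gamma_1,\gamma_2)$ to $(1-\gamma_2,1-\gamma_1)$, hence $(p_1,p_2)$ to $(1-p_2,1-p_1)$. It changes only $\psi_0$, which becomes $1+\psi_2-\psi_0$.
- The reflection $s_1$ exchanges $p_1$ and $p_2$. It changes only $\psi_1$, which becomes $\psi_2-\psi_1$.
- For $2\le i<n$, the reflection $s_i$ exchanges $p_i$ and $p_{i+1}$. It changes only $\psi_i$. The required relation is (T), using $\psi_0+\psi_1=\sum_{j>1}p_j$ when $i=2$.
- The reflection $s_n$ changes no parity.

By uniqueness $m_i^-=\psi_i$. This completes the proof of (1).

### Characters

For integral weights, [KT, Theorem 1.1(i)] states the following. If $\lambda+\widehat\rho$ is dominant integral of nonzero level and $y$ is the longest element of $y\widehat W_\lambda$, then
$$\operatorname{ch}L(y\circ\lambda)=\sum_{x\in\widehat W}\varepsilon(xy)\,m_y(x)\operatorname{ch}M(x\circ\lambda).$$
In (2), the level of $\lambda+\widehat\rho$ is positive because $\widehat W_\lambda\ne\widehat W$. Take $y=w^{-1}$. Kazhdan–Lusztig polynomials are unchanged when both indices are inverted, so $m_{w^{-1}}(x)=m_w(x^{-1})$. Write $x=ut_{-\gamma}$. Then $\varepsilon(x)=\varepsilon(u)$, and $m_w(x^{-1})=m_w(\gamma)$ by (1). Multiplying by $\widehat R$ gives (2). ∎

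**Example.** In type $G_2$ we have $N(\gamma)=a_1^2-3a_1a_2+3a_2^2$. Taking $w=s_0$ and $w=s_1s_0$ gives the two vacuum characters
$$\widehat R\operatorname{ch}L(-\Lambda_0)=-\sum_{u,\gamma}\varepsilon(u)\Big\lceil\frac{N(\gamma)}6\Big\rceil e^{ut_{-\gamma}(\widehat\rho-\Lambda_0)},$$
$$\widehat R\operatorname{ch}L(-2\Lambda_0)=\sum_{u,\gamma}\varepsilon(u)\Big\lceil\frac{2N(\gamma)-a_1}6\Big\rceil e^{ut_{-\gamma}s_0(\widehat\rho-2\Lambda_0)}.$$

## 6. Comparison with the formulas printed in [KS]

This section only translates notation and is not part of the proof. In [KS], $w_\gamma$ is the shortest element of $t_\gamma W$, and $\|\gamma\|$ is our $N(\gamma)$. Their Theorem 1.3 prints $t_\gamma$ in the exponent. The sign $t_{-\gamma}$ derived above is the one they use in their §8. Their values of $\mathbf m_w^{w_\gamma}$ are listed in four theorems in their §7.

**Type $B_n$.** Their seven formulas are ours for
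$$v_0,\ v_i,\ z_n,\ \bar v_i,\ \bar v_0,\ v_1,\ \bar v_1\qquad(2\le i<n),$$
in that order. Their condition $a_{j-1}\not\equiv a_j\pmod 2$, with their convention at $j=n$, says that $\gamma_j$ is odd. For the last two formulas use $(a_1+p_1)/2=\lceil a_1/2\rceil$ and $(a_1-p_1)/2=\lfloor a_1/2\rfloor$.

**Type $F_4$.** Let $p(a)\in\{0,1\}$ denote the parity of $a$. In both exceptional types, $\varphi_0\equiv a_1^2+a_1a_2+a_2^2$ and $\varphi_2\equiv a_1^2+a_1a_2$ modulo $2$. The four parity cases give
$$p(a_1)+p(a_1+a_2)+p(a_2)=2p(\varphi_0),\qquad p(a_1)+p(a_1+a_2)-p(a_2)=2p(\varphi_2).\tag{P}$$
With (P), their eight formulas become ours for $v_0,v_1,v_2,z_3,z_4,\bar v_2,\bar v_1,\bar v_0$, in that order.

**Type $G_2$.** Their $(m,n)$ is our $(a_1,a_2)$. Their auxiliary quasi-polynomials are
$$N_r=\lfloor(a_1+r-1)(a_1+r-2)/6\rfloor .$$
By (P), their expressions for $v_0,\bar v_0$ equal $\frac12(\lceil\varphi_0/3\rceil\pm p(\varphi_0))$, and those for $v_2,\bar v_2$ equal $\frac12(\varphi_2\pm p(\varphi_2))$. These agree with our table.

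For each of the other four vertices, the difference between their expression and ours depends only on $a_1$ modulo $6$. At $a_2=0$ and $a_1=0,\dots,5$, both expressions take the following values.

| Vertex | Values |
|---|---|
| $v_1$ | $0,1,1,3,5,8$ |
| $\bar v_1$ | $0,0,1,2,5,7$ |
| $z_1$ | $0,0,2,5,9,15$ |
| $z_0$ | $0,0,1,3,5,8$ |

**Type $C_n$.** Applying the words to $0\in Q^\vee$ gives $v_0=w_{\epsilon_1}$ and $\bar v_0=w_{\epsilon_1+\epsilon_2}$. For positive subscripts it gives
$$z_{2nk+i}=w_{(k+1)\epsilon_{i+1}}\quad(0\le i<n),\qquad z_{2nk-i}=w_{-k\epsilon_i}\quad(1\le i\le n).$$
For $k\ge0$ and $0\le i\le n$, the definition of $R_k$ gives
$$R_{2nk}=\sum_{j=1}^n(|\gamma_j|-k)_+,$$
$$R_{2nk+i}=R_{2nk}-\#\{1\le j\le i:\gamma_j>k\},\qquad R_{2nk-i}=R_{2nk}+\#\{1\le j\le i:\gamma_j\le-k\}.$$
Put
$$\Phi=\sum_{k\in\mathbb Z}R_{2n|k|}\,\Xi^k=\sum_{j=1}^n\Big(\frac{\Xi^{\gamma_j/2}-\Xi^{-\gamma_j/2}}{\Xi^{1/2}-\Xi^{-1/2}}\Big)^2 .$$
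Their first two formulas are ours for $v_0$ and $\bar v_0$. Their other three are generating functions, and our values give
$$\sum_{k\ge0}m_{w_{(k+1)\epsilon_{i+1}}}\Xi^k+\sum_{k<0}m_{w_{k\epsilon_i}}\Xi^k=\Phi-\sum_{j=1}^i\frac{\Xi^{\gamma_j}-1}{\Xi-1}\qquad(1\le i<n),$$
$$\sum_{k\ge2}m_{w_{k\epsilon_1}}(\Xi^{k-1}+\Xi^{1-k})=\Phi-R_0,$$
$$\sum_{k\ge1}m_{w_{-k\epsilon_n}}(\Xi^{k-1/2}+\Xi^{1/2-k})=\sum_{j=1}^n\frac{\Xi^{\gamma_j-1/2}+\Xi^{1/2-\gamma_j}-\Xi^{1/2}-\Xi^{-1/2}}{(\Xi^{1/2}-\Xi^{-1/2})^2}.$$

The middle identity is as printed in [KS]. The other two correct the printed versions.

- The first is printed with the opposite overall sign. At $\gamma=\epsilon_2$ and $i=1$, that would give $m_w(w)=-1$ for $w=s_1s_0$, whereas $m_w(w)=1$.
- The printed version of the last gives $m_{w_{-\epsilon_n}}(s_0)=1$ at $\gamma=\epsilon_1$. This number must vanish, because $w_{-\epsilon_n}\not\le s_0$.

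## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BKK] R. Bezrukavnikov, V. Kac and V. Krylov, *Subregular nilpotent orbits and explicit character formulas for modules over affine Lie algebras*, Pure Appl. Math. Q. 20 (2024), 81–138; arXiv:2209.08865.

[Kac] V. Kac, *Infinite-Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[KiS] H. Kim and K. Suzuki, *Affine subregular Kazhdan–Lusztig polynomials in types D and E*, preprint, MIT PRIMES 2024.

[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[KS] V. Krylov and K. Suzuki, *Affine Kazhdan–Lusztig polynomials on the subregular cell in non simply-laced Lie algebras: with an application to character formulae*, with an appendix by R. Bezrukavnikov, V. Krylov and K. Suzuki, arXiv:2401.06605.

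[KT] M. Kashiwara and T. Tanisaki, *Characters of irreducible modules with non-critical highest weights over affine Lie algebras*, in Representations and Quantizations (Shanghai, 1998), 275–296; arXiv:math/9903123.

[L] G. Lusztig, *Some examples of square integrable representations of semisimple $p$-adic groups*, Trans. Amer. Math. Soc. 277 (1983), 623–653.
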